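# The fourth moment of a Dirichlet $L$-function from the wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Topacogullari's asymptotic formula for $\int_1^T|L(\frac12+it,\chi)|^4dt$, with a smaller error term. The proof uses no Voronoi summation, Kloosterman sums, Kuznetsov formula, spectral large sieve, Bessel functions or stationary phase. They are replaced by Duhamel's formula for a wave equation and by Sobolev's inequality.

## 1. Introduction

Let $\chi$ be a primitive character modulo $q\ge1$. Let $\theta\in[0,\frac14]$ be such that every nonzero Laplace eigenvalue on every $\Gamma_0(n)\backslash\mathbb H$ is at least $\frac14-\theta^2$. By Kim and Sarnak [KS], one may take $\theta=7/64$. The main theorem of Topacogullari [T, Theorem 1.1] states that, for $T\ge1$,
$$\int_1^T|L(\tfrac12+it,\chi)|^4dt=\int_1^TP_q(\log t)\,dt+O_\varepsilon\big(q^{2-3\theta}T^{\frac12+\theta+\varepsilon}+qT^{\frac23+\varepsilon}\big),\tag{1}$$
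where $P_q$ is a polynomial of degree 4 depending only on $q$.

**Previous work.** For $q=1$, the exponent $2/3$ is due to Zavorotnyi [Z]. Ivić and Motohashi [IM] replaced $T^\varepsilon$ by a power of $\log T$.

For general $q$, the only complete proof of (1) that I know is that of [T]. It develops a twisted Voronoi formula, reduces the resulting exponential sums to Kloosterman sums, and applies the Kuznetsov formula with nebentypus. It then needs stationary phase for Bessel transforms and new spectral large sieve inequalities.

Kaneko [Ka] proved a Motohashi formula for prime $q$ and deduced upper bounds in short intervals. He states (1) but omits the proof as analogous to that of [T].

Grimmelt and Merikoski [GM1] used Poincaré series to obtain the error $qT^{1/2+\theta+\varepsilon}$ for the *smoothed* moment with $q$ squarefree. In [GM2] they removed the spectral large sieve from their method. Both papers treat non-oscillating weights, whereas the exponent $2/3$ requires oscillating ones. An extension is announced in [GM2]; I am not aware that it has appeared.

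**Results.** Put $\zeta_q(s)=\zeta(s)\prod_{p\mid q}(1-p^{-s})$ and $\kappa=\prod_{p\mid q}(1-1/p)$, and define
$$P_q(\log t)=\frac1\kappa\operatorname*{Res}_{z=0}\frac{\zeta_q(1+z)^6}{\zeta_q(1+2z)\zeta_q(2+2z)}\Big(\frac{qt}{2\pi}\Big)^z.$$
This is the polynomial found in [T]. It has degree 4, and Cauchy's estimate gives $P_q(\log t)\ll(qt)^\varepsilon$ for $t\gg1$.

**Theorem 1.** *For all primitive $\chi$ mod $q$ and all $T\ge1$,*
$$\int_1^T|L(\tfrac12+it,\chi)|^4dt=\int_1^TP_q(\log t)\,dt+O_\varepsilon\Big((qT)^\varepsilon\big(qT^{\frac12+\theta}+(qT)^{\frac23}\big)\Big).$$

Each error term is at most its counterpart in (1), so this contains (1) for all $q$ and $T$. The formula is now nontrivial for $q\le T^{25/64-\varepsilon}$, in place of $q\le T^{25/107-\varepsilon}$. We deduce it from a smooth version.

**Theorem 2.** *Let $T\ge1$ and $T^{1/2}\le\Delta\le T$. Let $w$ be smooth and supported on positive $t\asymp T$, with $w^{(j)}\ll_j\Delta^{-j}$ for $j\ge0$ and $\int|w'|\ll1$. Then*
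$$\int\big(|L(\tfrac12+it,\chi)|^4-P_q(\log t)\big)w(t)\,dt\ll(qT)^\varepsilon q\big(T\Delta^{-1/2}+T^{\frac12+\theta}\big).$$

*Proof of Theorem 1.* Take $\Delta=\min(T,(qT)^{2/3})$. Apply Theorem 2 to weights $w_-\le1_{[T,2T]}\le w_+$ with $\int(w_+-w_-)\ll\Delta$, and sum dyadically. ∎

The case $\Delta=T$ contains [T, Theorem 1.2]. Up to a factor $q^\varepsilon$, it extends the bound of [GM1] to all moduli. The mixed moments also studied in [T] are not treated here.

**Method and credit.** The fourth moment is a sum over integer matrices. Following [BM] and [GM1], we view it as a sum of values of a Poincaré series on $SL_2(\mathbb R)$. The group $\Gamma$, the weight $\alpha$, the use of its unipotent correlations and the splitting of the determinant below also follow [GM1].

The new step is Proposition 3. The oscillating weight is an outgoing wave, and running the wave backwards gives square-root cancellation in mean square, with no loss from the oscillation. Related uses of the Laplace or Casimir equation appear in [LP], [GS], [R] and [Ko]. We pass from mean squares to sums of values as in Gallagher's proof of the large sieve [G]. The main term is computed by Mellin transforms, as in [Y]. No lemma from any of these papers is used.

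**Conventions.** The value of $\varepsilon$ may change from line to line. A smooth function is *tame* if each partial derivative, including that of order zero, is bounded in terms of its order only. Implied constants depend on $\varepsilon$, on these bounds, and on the constants in the hypotheses.

## 2. Preliminaries

Let $G=SL_2(\mathbb R)$, and write
$$\mathbf n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad\bar{\mathbf n}(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad\mathbf a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.$$

**Coordinates.** A matrix with positive entries and determinant $h>0$ is uniquely of the form
$$M=\begin{pmatrix}a&b\\c&d\end{pmatrix}=\sqrt h\;\mathbf a(e^u)\begin{pmatrix}\cosh\frac r2&\sinh\frac r2\\ \sinh\frac r2&\cosh\frac r2\end{pmatrix}\mathbf a(e^v),\qquad r>0.$$
Functions given in these coordinates are extended by zero to all other matrices. We have
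$$\frac ad=e^{u+v},\quad\frac cb=e^{v-u},\quad ad+bc=h\cosh r,\quad2\sqrt{abcd}=2cd\,e^u=h\sinh r.\tag{2}$$
Put
$$\Phi(r)=\log\frac{bc}{ad}=2\log\tanh\frac r2=-4\sum_{n\ge1\text{ odd}}\frac{e^{-nr}}n.$$
Thus $|\Phi(r)|\ge e^{-r}$ for all $r>0$, and $|\Phi^{(j)}(r)|\asymp_je^{-r}$ for $r\ge1$.

On $G$, Haar measure is $dg=\sinh r\,du\,dr\,dv$. By (2), the derivatives along right translation by $\mathbf a(e^s)$, $\mathbf n(s)$ and $\bar{\mathbf n}(s)$ are
$$X_0=\partial_v,\qquad X_\pm=e^{\pm v}\Big(\partial_r\pm\frac{\partial_u-\cosh r\,\partial_v}{\sinh r}\Big).\tag{3}$$
Hence the shifted Casimir operator $D=(X_0-\frac12)^2+X_+X_-$ is
$$D=(\sinh r)^{-1/2}\,\partial_r^2\,(\sinh r)^{1/2}+W,\qquad W=\frac{\frac14-\partial_u^2-\partial_v^2+2\cosh r\,\partial_u\partial_v}{\sinh^2r}.\tag{4}$$
What matters is that $W$ contains no $\partial_r$ and has coefficients $O(e^{-r})$.

**Spectral input.** Let $\Gamma\subset SL_2(\mathbb Z)$ be the group of matrices that are diagonal mod $q$. It is conjugate in $G$ to $\Gamma_0(q^2)$. Let $\mathcal H$ be the orthogonal complement of the constants in $L^2(\Gamma\backslash G,dg)$, and let $\Pi$ be the projection onto $\mathcal H$. We use two standard facts.

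**(S)** The operator $D$ is self-adjoint, and there is a $D$-invariant orthogonal decomposition $\mathcal H=\mathcal H_0\oplus\mathcal H_{\rm ex}\oplus\mathcal H_{\rm hol}$ in which:

- $D\le0$ on $\mathcal H_0$;
- $0\le D\le\theta^2$ on $\mathcal H_{\rm ex}$;
- $\mathcal H_{\rm hol}$ has an orthonormal basis of bounded eigenfunctions with eigenvalues at least $\frac14$.

Indeed, $D$ acts by $\frac14-\lambda$ on the representation generated by a Maass form or Eisenstein series of eigenvalue $\lambda$. It acts by $(\ell-1)^2/4$ on that generated by a holomorphic cusp form of even weight $\ell\ge2$, or by its conjugate. See [B].

**(M)** (Howe–Moore [HM].) If $\xi\in\mathcal H$ and $\xi'\in L^2(\Gamma\backslash G)$, then $\langle\xi',\xi(\cdot\,g)\rangle\to0$ as $g\to\infty$.

**Elementary input.** We also use two simple observations.

**(P)** A bounded plane convex set that contains $0$ and has area $A$ contains $O(1+A)$ primitive points of $\mathbb Z^2$. To see this, order the points by argument. With at most two exceptions, consecutive points span with $0$ non-overlapping triangles of area at least $\frac12$.

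**(C)** The additive Fourier transform of $\chi$ has modulus $\sqrt q$ on the units mod $q$ and vanishes elsewhere. Hence $\chi$ sums to zero over any coset of a nonzero subgroup of $\mathbb Z/q\mathbb Z$. Also $\sum_{j\bmod q}\chi(j+x)\bar\chi(j)$ is the Ramanujan sum $c_q(x)$.

For an integer matrix $M$ put
$$\alpha(M)=\chi(ad)\bar\chi(bc).$$
This is unchanged when $M$ is multiplied by an integer matrix that is diagonal and invertible mod $q$.

## 3. Square-root cancellation in mean square

Fix $t>0$, $\rho\ge3$, $u_0\in\mathbb R$ and a positive integer $k\mid q^\infty$. Put
$$R=e^\rho,\qquad K=1+t/R,\qquad U=e^{|u_0|},\qquad Z=kq^{1+\varepsilon}\Big(1+\frac U{qK}\Big)^{1/2}.$$
A *packet* is a function $f=e^{it\Phi(r)}A(u-u_0,r-\rho,v)$ on $G$, with $A$ tame and supported in $[-1,1]^3$. By (3), the operators $X_0$ and $X_\pm/K$ take packets to packets. For $f\in C_c(G)$ define
$$\Theta f(g)=\Theta_kf(g)=\sum_{M\in M_2(\mathbb Z),\ \det M=k}\alpha(M)f(Mg/\sqrt k).$$
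This is a compactly supported function on $\Gamma\backslash G$. Both $\Theta$ and $\Pi$ commute with $X_0$ and $X_\pm$.

**Proposition 3.** *Every packet satisfies $\|\Pi\Theta f\|\ll Z\rho R^{1/2}(1+R^\theta/K)$.*

We first bound a character sum, and then the source terms of the wave equation.

**Lemma 4.** *Let $C(j)=\sum_M\alpha(\mathbf n(j)M)\overline{\alpha(M)}$, summed over the classes $M\Gamma$ of integer matrices of determinant $k$. Then $C(j)\ll kq^{1+\varepsilon}(jk,q)$.*

*Proof.* Only $M$ with $(ab,q)=1$ contribute. For these the summand is $\beta(c\bar a)\overline{\beta(d\bar b)}$, where $\beta(x)=\chi(1+jx)1_{(x,q)=1}$ and $\bar a,\bar b$ are inverses mod $q$.

The top row of such an $M$ is primitive, since $k\mid q^\infty$. So, uniquely,
$$M=\begin{pmatrix}1&0\\m&k\end{pmatrix}\sigma,\qquad0\le m<k,\quad\sigma=\begin{pmatrix}a&b\\c_0&d_0\end{pmatrix}\in SL_2(\mathbb Z).$$
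The classes $\sigma\Gamma$ correspond bijectively to pairs consisting of a residue $x_0=c_0\bar a$ and a unit $\lambda=\bar a\bar b$ mod $q$. We have $c\bar a\equiv m+kx_0$ and $d\bar b\equiv c\bar a+k\lambda$. As $m+kx_0$ covers each residue $k$ times,
$$C(j)=k\sum_{x\bmod q}\beta(x)\sum_{\lambda\bmod q,\ (\lambda,q)=1}\overline{\beta(x+k\lambda)}.$$

Remove the two coprimality conditions in the inner sum by Möbius inversion. This leaves $O(q^\varepsilon)$ sums of $\bar\chi(1+jx+jk\lambda)$, each over $\lambda$ in a coset of some subgroup $\Lambda$ of $\mathbb Z/q\mathbb Z$. By (C), such a sum vanishes unless $jk\Lambda=0$, and in that case $|\Lambda|\le(jk,q)$. ∎

**Lemma 5.** *Let $\phi_\tau=e^{-3\tau/2}e^{it\Phi(r+\rho-\tau)}B(u,r,v,\tau)$, where $B$ is tame and supported where $\tau\ge2$ and $|u-u_0|,|r-\tau|,|v|\le1$. Then $\int\|\Theta\phi_\tau\|\,d\tau\ll Z$.*

*Proof.* Conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ preserves $\Gamma$, $\alpha$ and $r$, and negates $u$ and $v$. So we may assume $u_0\ge0$.

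The matrices contributing to $\Theta\phi_\tau(g)$ have primitive bottom rows, lying in an ellipse about $0$ of area $O(ke^\tau/U)$. By (P), there are $O(e^\tau(1+k/U))$ such rows. The matrices of determinant $k$ with a given primitive bottom row form one orbit $\{\mathbf n(j)M:j\in\mathbb Z\}$. Cauchy–Schwarz over the rows, followed by unfolding, gives
$$\int e^{\tau/2}\|\Theta\phi_\tau\|^2d\tau\ll\Big(1+\frac kU\Big)\sum_{j\in\mathbb Z}|C(j)|\int_G\Big|\int e^{3\tau/2}\phi_\tau(\mathbf n(j)g)\overline{\phi_\tau(g)}\,d\tau\Big|\,dg.$$

Let $r$ and $r'$ be the radial coordinates of $g$ and $\mathbf n(j)g$. By (2),
$$\cosh r'=\cosh r+je^{-u}\sinh r,$$
so $|r'-r|\asymp|j|/U$ on the support. The phase in the inner integral is $t\Phi(r'+\rho-\tau)-t\Phi(r+\rho-\tau)$. Each of its $\tau$-derivatives has size $\asymp|r'-r|t/R$. We estimate trivially or integrate by parts twice. Since $|r'-r|\le2$, the inner integral is
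$$\ll e^{-3r/2}(1+K|j|/U)^{-2}.$$
The integral over $G$ is therefore $O((1+K|j|/U)^{-2})$.

For any $J>0$ we have $\sum_{j\ne0}(j,q)(1+|j|/J)^{-2}\ll q^\varepsilon J$. Lemma 4 now gives
$$\int e^{\tau/2}\|\Theta\phi_\tau\|^2d\tau\ll kq^{1+\varepsilon}\Big(1+\frac kU\Big)\Big(q+(k,q)\frac UK\Big)\ll k^2q^{1+\varepsilon}\Big(q+\frac UK\Big)\ll Z^2.$$
Cauchy–Schwarz in $\tau$ finishes the proof. ∎

*Proof of Proposition 3.* The function $f_0=(R^{-1}\sinh r)^{1/2}f$ is a packet. For $\tau\ge2$ put
$$\psi_\tau(u,r,v)=(\sinh r)^{-1/2}f_0(u,r+\rho-\tau,v).$$
Then $f=R^{1/2}\psi_\rho$, and $(\partial_\tau^2-D)\psi_\tau=-W\psi_\tau$ by (4).

Fix a smooth function $\eta(\tau)$ equal to $0$ for $\tau\le2$ and to $1$ for $\tau\ge3$. Then $\Xi(\tau)=\Pi\Theta(\eta\psi_\tau)$ satisfies the wave equation
$$\Xi''-D\Xi=\Xi_1'+\Xi_0,\qquad\Xi_1=\Pi\Theta(2\eta'\psi_\tau),\quad\Xi_0=-\Pi\Theta(\eta''\psi_\tau+\eta W\psi_\tau).\tag{5}$$
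Lemma 5 applies to both source terms, so
$$\int\big(\|\Xi_0\|+\|\Xi_1\|\big)\,d\tau\ll Z.$$
We must show that $\|\Xi(\rho)\|\ll Z\rho(1+R^\theta/K)$. We treat the three spaces in (S) in turn.

*The space $\mathcal H_0$.* Since $\Xi$ vanishes for $\tau\le2$, Duhamel's formula on $\mathcal H_0\oplus\mathcal H_{\rm ex}$ gives
$$\Xi(\sigma)=\int_2^\sigma\Big(\cosh\big((\sigma-\tau)\sqrt D\big)\,\Xi_1(\tau)+\frac{\sinh((\sigma-\tau)\sqrt D)}{\sqrt D}\,\Xi_0(\tau)\Big)d\tau.\tag{6}$$
On $\mathcal H_0$ the two operators have norms at most $1$ and $\sigma$. So this component of $\Xi(\rho)$ is $O(Z\rho)$.

*The space $\mathcal H_{\rm ex}$.* Here (6) and $\Xi_1(\rho)=0$ show that both $\Xi(\rho)$ and $\Xi'(\rho)$ are $O(Z\rho R^\theta)$. This suffices if $K\le2$.

If $K>2$, then $t\Phi'\asymp K$ on the support of $f_0$. We can therefore write $Kf_0=\partial_rf^\flat+f^\sharp$, where $f^\flat=Kf_0/(it\Phi')$ and $f^\sharp$ are packets. Form $\Xi^\flat$ and $\Xi^\sharp$ from them as $\Xi$ was formed from $f_0$. Then
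$$K\,\Xi(\rho)=-(\Xi^\flat)'(\rho)+\Xi^\sharp(\rho),$$
so this component of $\Xi(\rho)$ is $O(Z\rho R^\theta/K)$.

*The space $\mathcal H_{\rm hol}$.* Here we claim that
$$\Xi(\sigma)=\frac12\int_{\mathbb R}e^{-|\sigma-\tau|\sqrt D}\Big(\operatorname{sgn}(\sigma-\tau)\,\Xi_1(\tau)-D^{-1/2}\,\Xi_0(\tau)\Big)d\tau,$$
which is $O(Z)$. Pair both sides with a bounded eigenfunction $\xi$ of eigenvalue $\nu^2$, where $\nu\ge\frac12$. Both then solve the scalar equation given by (5), so they differ by $C_+e^{\nu\sigma}+C_-e^{-\nu\sigma}$. Letting $\sigma\to-\infty$ gives $C_-=0$. To get $C_+=0$, it suffices to show that
$$\langle\Theta p_\tau,\xi\rangle\to0\quad\text{as }\tau\to\infty,\qquad\text{where }p_\tau=e^{-\tau/2}\psi_\tau.$$
No uniformity in the other parameters is needed.

Transposition swaps $u$ and $v$, so (3) also gives the derivatives along left translations. It shows that $p_\tau$ and its first left derivatives stay bounded in $L^1(G)$. Choosing a probability density $\delta\in C_c(G)$ with small support about $1$, we can thus make $\|p_\tau-\delta*p_\tau\|_1$ arbitrarily small, uniformly in $\tau$. Unfolding gives $\langle\Theta p,\xi\rangle\ll_{k,q}\|p\|_1\|\xi\|_\infty$ for any $p$, so we may replace $p_\tau$ by $\delta*p_\tau$. Finally, by (M),
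$$\langle\Theta(\delta*p_\tau),\xi\rangle=\int_Gp_\tau(g)\,\langle\Theta\delta,\xi(\cdot\,g)\rangle\,dg\to0.\qquad∎$$

## 4. Sums over integer matrices

Let $F$ be a function on matrices with positive entries and positive determinant. Put
$$S(F)=\sum_{M\in M_2(\mathbb Z)}\alpha(M)F(M),$$
$$S_0(F)=\sum_{h\ge1}\frac{c_q(h)}q\sum_{\substack{a,c\ge1\\(ac,q)=1,\ (a,c)\mid h}}\frac{(a,c)}{ac}\int_0^\infty F\begin{pmatrix}a&x/c\\c&(x+h)/a\end{pmatrix}dx.$$

**Proposition 6.** *Keep $t,\rho,u_0,R,K$ as in §3. Let*
$$F=e^{it\Phi(r)}A\big(u-u_0,\ r-\rho,\ v+\log Y,\ \log(h/H)\big),$$
*with $A$ tame and supported in $[-1,1]^4$. If $e^{|u_0|}\ll Y$ and $H\ll qK$, then*
$$S(F)-S_0(F)\ll(qK)^\varepsilon\,\rho\,qHR^{1/2}(K+R^\theta).$$

*Proof.* **Step 1: Fourier expansion.** Write $\det M=kh'$ with $k\mid q^\infty$ and $(h',q)=1$. The row lattice of $M$ lies in exactly one sublattice of $\mathbb Z^2$ of index $h'$. By Hermite normal form, there is thus a unique factorization
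$$M=M'\begin{pmatrix}m&qj\\0&l\end{pmatrix},\qquad M'\in M_2(\mathbb Z),\quad\det M'=k,\quad ml=h',\quad0\le j<l.$$
Moreover $\alpha(M)=\alpha(M')$. The function $f_h(g)=F(\sqrt h\,g\,\mathbf a(1/Y))$ is a packet, and so is $h\partial_hf_h$. Expand
$$\Theta_kf_h\big(\mathbf n(x)\mathbf a(y)\bar{\mathbf n}(z)\big)=\sum_{\nu\in\mathbb Z}\varphi_\nu(h,y,z)\,e^{2\pi i\nu x/q},$$
suppressing $k$ from the notation. Summing over $x=qj/l$ gives
$$S(F)=\sum_{k\mid q^\infty}\ \sum_{(ml,q)=1}l\sum_{n\in\mathbb Z}\varphi_{nl}(kml,Ym/l,0).\tag{7}$$

**Step 2: the terms $n=0$.** For given $k,m,l$, this term is
$$\frac lq\int_0^q\sum_{\det M'=k}\alpha(M')\,F\big(M'\mathbf n(x)\operatorname{diag}(m,l)\big)\,dx.$$
Only $M'$ whose first column is primitive, with entries positive and prime to $q$, contribute. Those with a given first column form one orbit $\{M_0\mathbf n(j):j\in\mathbb Z\}$. By (C),
$$\sum_{j\bmod q}\alpha(M_0\mathbf n(j))=c_q(k)=c_q(h).$$
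So the orbit contributes $q^{-1}c_q(h)\,l\int_{\mathbb R}F(M_0\mathbf n(x)\operatorname{diag}(m,l))\,dx$. The matrix inside $F$ has $(a,c)=m$ and $d(bc)/dx=acl/m$. Hence the terms $n=0$ sum to $S_0(F)$.

**Step 3: a mean value.** Fix $k,m$ with $km\ll H$, and put
$$L=\frac H{km},\qquad y_0=\frac{Ym}L,\qquad J=\frac{qK}{Ym},\qquad\mathcal N=\rho R^{1/2}\Big(1+\frac{R^\theta}K\Big).$$
Only $l\asymp L$ occur in (7). Note that $J\ll qK$, $LJy_0=qK$ and $U/(qK)\ll1/J$. Let $\varphi_\nu^*$ be the supremum of $|\varphi_\nu(h,y,0)|$ over $h\asymp H$ and $y\asymp y_0$. We claim that
$$\sum_{\nu\ne0}\Big(1+\frac{|\nu|}{LJ}\Big)^2(\varphi_\nu^*)^2\ll q^\varepsilon k^2(1+qKy_0)\Big(1+\frac1J\Big)\mathcal N^2.\tag{8}$$

On an interval of length $\asymp1$ we have $\sup|\varphi|^2\ll\int(|\varphi|^2+|\varphi'|^2)$. Apply this in each of the variables $\log h$, $\log y$ and $Kz$, and then apply Parseval in $x$. Haar measure in the coordinates $(x,y,z)$ is a constant multiple of $y^{-2}dx\,dy\,dz$. So the left side of (8) is
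$$\ll\frac{Ky_0}q\sum_{\mathcal D}\int_{h\asymp H}\int_{\mathcal B}|\mathcal D\,\Pi\Theta_kf_h|^2\,dg\,\frac{dh}h.$$
Here
$$\mathcal B=\{\mathbf n(x)\mathbf a(y)\bar{\mathbf n}(z):0\le x<q,\ y\asymp y_0,\ 0\le z\le1/K\},$$
and $\mathcal D$ runs over the 16 products of distinct operators among $h\partial_h$, $y\partial_y$, $K^{-1}\partial_z$ and $y_0K^{-1}\partial_x$. We have
$$\partial_z=X_-,\qquad y\partial_y=X_0-zX_-,\qquad y\partial_x=X_++2zX_0-z^2X_-.$$
On $\mathcal B$, each $\mathcal D$ is therefore a combination, with bounded coefficients, of monomials in $h\partial_h$, $X_0$ and $X_\pm/K$. These monomials take $f_h$ to packets.

It remains to bound the multiplicity of the map $\mathcal B\to\Gamma\backslash G$. Given $g$, an element $\gamma\in\Gamma$ with $\gamma g\in\mathcal B$ is determined by its bottom row $(qc,d)$, because $0\le x<q$. Moreover $(qc,d)g=y^{-1/2}(z,1)$. So the primitive point $(c,d)$ lies in a parallelogram of area $O(1/(qKy_0))$ containing $0$. By (P), the multiplicity is $O(1+1/(qKy_0))$. Proposition 3 now gives (8).

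**Step 4: the terms $n\neq0$.** Let $E$ be their contribution to (7) for the fixed $k,m$. Each $\nu\ne0$ has $O(|\nu|^\varepsilon)$ factorizations $nl$, and
$$\sum_{n\ne0}|n|^\varepsilon(1+|n|/J)^{-2}\ll(qK)^\varepsilon\frac{J^2}{1+J}.$$
Cauchy–Schwarz and (8) give
$$|E|^2\ll(qK)^\varepsilon L^3\frac{J^2}{1+J}\,k^2(1+qKy_0)\Big(1+\frac1J\Big)\mathcal N^2=(qK)^\varepsilon k^2L^2(LJ+q^2K^2)\,\mathcal N^2.$$
Since $L,J\ll qK$, we get $E\ll(qK)^{1+\varepsilon}H\mathcal N/m$. Sum this over $m\ll H$ and over the $O((qK)^\varepsilon)$ values $k\mid q^\infty$ with $k\ll H$. ∎

## 5. Proof of Theorem 2

We may assume that $w$ is real. Fix a smooth function $V:(0,\infty)\to[0,1]$ with $V(x)+V(1/x)=1$ and $V(x)=0$ for $x\ge2$. Its Mellin transform
$$\tilde V(s)=-\frac1s\int_0^\infty V'(x)x^s\,dx$$
is odd and decays rapidly in vertical strips. Its only pole is at $0$, with residue $1$. Put $N=qt/2\pi$.

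### 5.1. The approximate functional equation

Let $\Lambda(s,\chi)$ be the completed $L$-function. The function
$$\Lambda(\tfrac12+it+\tfrac s2,\chi)^2\,\Lambda(\tfrac12-it+\tfrac s2,\bar\chi)^2$$
is even in $s$. Integrate it against $\tilde V(s)$ on $\Re s=1+\varepsilon$, shift to $\Re s=-1-\varepsilon$, and divide by its conductor and gamma factors at $s=0$.

On the first line, the quotient of these factors is $N^s(1+O(|s|^Ct^{-2}))$ for some constant $C$. This follows from Stirling's formula, in which the terms of order $1/t$ from $it$ and $-it$ cancel. When $q=1$, the poles at $s=\pm1\pm2it$ contribute $O(t^{-2})$, by the decay of $\tilde V$. Thus
$$|L(\tfrac12+it,\chi)|^4=2\sum_{a,b,c,d\ge1}\frac{\alpha(M)}{\sqrt{abcd}}\Big(\frac{bc}{ad}\Big)^{it}V\Big(\frac{\sqrt{abcd}}N\Big)+O\big((qt)^{1+\varepsilon}t^{-2}\big).$$

In particular $|L(\frac12+it,\chi)|^4\ll(qt)^{1+\varepsilon}$. This proves Theorem 2 when $T\ll(qT)^{2\varepsilon}$, so we may assume that $\Delta\ge e^3(qT)^\varepsilon$.

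The terms with $ad<bc$ are conjugate to those with $ad>bc$. In the latter, insert
$$1=\big(V(a/d)+V(d/a)\big)\big(V(c/b)+V(b/c)\big)$$
and use the symmetries $a\leftrightarrow d$ and $b\leftrightarrow c$. With $\sigma_0$ the divisor function, we obtain
$$|L(\tfrac12+it,\chi)|^4=2\sum_{(n,q)=1}\frac{\sigma_0(n)^2}nV\Big(\frac nN\Big)+16\,\Re S(F_t)+O\big((qt)^{1+\varepsilon}t^{-2}\big),\tag{9}$$
where
$$F_t=\frac{e^{it\Phi(r)}}{\sqrt{abcd}}\,V\Big(\frac ad\Big)V\Big(\frac cb\Big)V\Big(\frac{\sqrt{abcd}}N\Big).$$

### 5.2. The error term

Let $F=\int F_t\,w(t)\,dt$. We show that
$$S(F)-S_0(F)\ll(qT)^\varepsilon q\big(T\Delta^{-1/2}+T^{\frac12+\theta}\big).\tag{10}$$
Both $S(F)$ and $S_0(F)$ involve only matrices with $a,c,h\ge1$, $b,d\ge\frac12$ and $abcd\ll(qT)^2$. Split $F$ by a smooth partition of unity in $(u,r,v,\log h)$ into boxes as in Proposition 6, with centres $(u_0,\rho,-\log Y,\log H)\in\mathbb Z^4$.

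Integration by parts in $t$ gives $F\ll_jT(\Delta e^{-r})^{-j}$ on these matrices. So the boxes with $R<\Delta(qT)^{-\varepsilon}$ together contribute $O(1)$ to both $S$ and $S_0$.

There remain $O((qT)^\varepsilon)$ boxes, all with $3\le\rho\ll\log(2qT)$. By (2) and the support of $V$, they satisfy $e^{|u_0|}\ll Y$ and $HR\ll qT$. In particular $H\ll qK$.

On such a box, $F$ is a superposition over $t\asymp T$ of functions covered by Proposition 6, with total mass $O(T/(HR))$. Alternatively, integrate by parts once in $t$. Since $1/(R\Phi)$ is tame on the box and $\int(|w'|+|w|/t)\,dt\ll1$, this gives such a superposition with total mass $O(1/H)$. The box therefore contributes
$$\ll(qT)^\varepsilon q\min(T,R)\,R^{-1/2}\Big(1+\frac TR+R^\theta\Big)\ll(qT)^\varepsilon q\big(TR^{-1/2}+T^{\frac12+\theta}\big).$$
This proves (10).

### 5.3. The main term

The diagonal sum in (9) has generating series $\zeta_q(1+z)^4/\zeta_q(2+2z)$. Shifting the contour to $\Re z=-\frac12+\varepsilon$ shows that the first term of (9) is
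$$2\operatorname*{Res}_{z=0}\tilde V(z)\frac{\zeta_q(1+z)^4}{\zeta_q(2+2z)}N^z+O\big((qt)^\varepsilon t^{-1/2}\big).\tag{11}$$

In $S_0(F_t)$, substitute $x\mapsto hx$. Write the three factors $V$ as Mellin integrals in $z_1,z_2,s$, on the lines with real parts $\varepsilon$, $3\varepsilon$, $1+5\varepsilon$ respectively. Put $z=z_1+z_2$ and $\omega=s-z$. All sums and integrals converge absolutely. The sum over $a,c,h$ is
$$\frac{\zeta_q(1+2z_1)\zeta_q(1+2z_2)}{\zeta_q(2+2z)}\,\zeta_q(1+z+s)\cdot\zeta(\omega)\,q^{-\omega}\prod_{p\mid q}(1-p^{\omega-1}).\tag{12}$$
Here $\zeta_q(1+z+s)$ comes from the sum over the gcd $(a,c)$, and the factor after the dot is $q^{-1}\sum_hc_q(h)h^{-\omega}$.

The $x$-integral is a beta integral:
$$\int_0^\infty x^{it-\frac12+z_2-\frac s2}(1+x)^{-it-\frac12+z_1-\frac s2}dx=\frac{\Gamma(\omega)\,\Gamma(\frac12+it+z_2-\frac s2)}{\Gamma(\frac12+it-z_1+\frac s2)}.$$
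By Stirling's formula, it equals $\Gamma(\omega)(it)^{-\omega}+O(t^{-2}(|s|+|z_1|+|z_2|)^C)$. The error contributes $O((qt)^\varepsilon/t)$ to $S_0(F_t)$.

Adding $\overline{S_0(F_t)}$ replaces $(it)^{-\omega}$ by $2\cos(\pi\omega/2)\,t^{-\omega}$. By the functional equation of $\zeta$, the product of $2\Gamma(\omega)\cos(\pi\omega/2)\,t^{-\omega}$ with the factor after the dot in (12) is $N^{-\omega}\zeta_q(1-\omega)$. Therefore
$$16\,\Re S_0(F_t)=\frac8{(2\pi i)^2}\iint I(z_1+z_2)\prod_{j=1}^2\tilde V(z_j)\zeta_q(1+2z_j)\,dz_j+O\big((qt)^\varepsilon/t\big),$$
where
$$I(z)=\frac{N^z}{\zeta_q(2+2z)}\cdot\frac1{2\pi i}\int_{(1+5\varepsilon)}\tilde V(s)\,\zeta_q(1+z+s)\,\zeta_q(1+z-s)\,ds.$$

The function $I$ is holomorphic for $|\Re z|<\frac12$. The last integrand is odd in $s$, so its integral is half the sum of the residues at $s=0,\pm z$. This gives
$$I(z)=\frac{N^z}{\zeta_q(2+2z)}\Big(\tfrac12\zeta_q(1+z)^2-\kappa\,\tilde V(z)\,\zeta_q(1+2z)\Big).\tag{13}$$

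Write $\zeta_q(1+z)=\kappa z^{-1}\exp(\gamma_1z+\gamma_2z^2+\cdots)$. Then
$$\tilde V(z)\zeta_q(1+2z)=\frac\kappa{2z^2}\big(1+2\gamma_1z+O(z^2)\big),\qquad\frac{\zeta_q(1+z)^4}{\zeta_q(1+2z)}=\frac{2\kappa^3}{z^3}\,e^{2\gamma_1z+O(z^3)}.$$
Move $z_1$ to $\Re z_1=-\frac12$. In the residue at $z_1=0$, move $z_2$ to $\Re z_2=-\frac12+\varepsilon$. By (13), the shifted integrals are $O((qt)^\varepsilon t^{-1/2})$. The two expansions show that the double residue is
$$2\kappa^2\Big(\frac d{dz}+2\gamma_1\Big)^2I(z)\Big|_{z=0}=\frac2\kappa\operatorname*{Res}_{z=0}\frac{\zeta_q(1+z)^4}{\zeta_q(1+2z)}\,I(z).$$

Now insert (13). Its first term gives $P_q(\log t)$, and its second term cancels the residue in (11). So the diagonal term of (9) and $16\,\Re S_0(F_t)$ add up to
$$P_q(\log t)+O\big((qt)^\varepsilon t^{-1/2}\big).$$
Integrating (9) against $w$ and using (10) proves Theorem 2. ∎

## References

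[B] A. Borel, *Automorphic Forms on $SL_2(\mathbb R)$*, Cambridge University Press, 1997.

[BM] R. W. Bruggeman, Y. Motohashi, A new approach to the spectral theory of the fourth moment of the Riemann zeta-function, *J. reine angew. Math.* 579 (2005).

[G] P. X. Gallagher, The large sieve, *Mathematika* 14 (1967).

[GM1] L. Grimmelt, J. Merikoski, Twisted correlations of the divisor function via discrete averages of $SL_2(\mathbb R)$ Poincaré series, arXiv:2404.08502.

[GM2] L. Grimmelt, J. Merikoski, Weighted averages of $SL_2(\mathbb R)$ automorphic kernel, Part I: non-oscillatory functions, arXiv:2505.00489.

[GS] D. Goldfeld, P. Sarnak, Sums of Kloosterman sums, *Invent. Math.* 71 (1983).

[HM] R. Howe, C. Moore, Asymptotic properties of unitary representations, *J. Funct. Anal.* 32 (1979).

[IM] A. Ivić, Y. Motohashi, On the fourth power moment of the Riemann zeta-function, *J. Number Theory* 51 (1995).

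[Ka] I. Kaneko, Motohashi's formula for the fourth moment of individual Dirichlet $L$-functions and applications, arXiv:2110.08974.

[Ko] A. Kontorovich, The hyperbolic lattice point count in infinite volume with applications to sieves, arXiv:0712.1391.

[KS] H. Kim, P. Sarnak, Appendix 2 to H. Kim, Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$, *J. Amer. Math. Soc.* 16 (2003).

[LP] P. Lax, R. Phillips, The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces, *J. Funct. Anal.* 46 (1982).

[R] M. Ratner, The rate of mixing for geodesic and horocycle flows, *Ergodic Theory Dynam. Systems* 7 (1987).

[T] B. Topacogullari, The fourth moment of individual Dirichlet $L$-functions on the critical line, arXiv:1909.11517.

[Y] M. P. Young, The fourth moment of Dirichlet $L$-functions, *Ann. of Math.* 173 (2011).

[Z] N. I. Zavorotnyi, On the fourth moment of the Riemann zeta function, in *Automorphic Functions and Number Theory*, Vladivostok, 1989.
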